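\documentclass[twoside,onecolumn]{IEEEtran}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{cite}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumitem}

\newcommand{\poly}{{\rm poly}}
\newcommand{\va}{\boldsymbol{a}}
\newcommand{\e}{\boldsymbol{e}}
\newcommand{\f}{\boldsymbol{f}}
\newcommand{\h}{\boldsymbol{h}}
\newcommand{\m}{\boldsymbol{m}}
\newcommand{\p}{\boldsymbol{p}}
\newcommand{\x}{\boldsymbol{x}}
\newcommand{\y}{\boldsymbol{y}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Hs}{H_{\text{shape}}}
\newcommand{\Hl}{H_{\text{lin}}}
\newcommand{\Hq}{H_{\text{quad}}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}
\newtheorem{remark}{Remark}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{Optimal Codes Correcting Two Bursts of Errors}
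\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study $q$-ary codes that correct two bursts of substitutions, that is, arbitrary changes of symbols inside two windows of size $k$ whose positions are unknown. For messages of length $n$, such a code needs about $2\log n$ redundant bits by the sphere-packing bound, whereas the best general upper bound known to us is about $3\log n$. We close this gap with explicit systematic codes of redundancy $2\log n+\mathcal{O}((k\log q)^{1/3}(\log n)^{2/3})$ for $k\log q\le\log n$. Consequently, the optimal redundancy is $(2+o(1))\log n$ if and only if $k\log q=o(\log n)$. In this range, encoding and decoding take time $n^{1+o(1)}$. The construction extends to two clusters of errors in an array and to two windows of length-preserving edits.
\end{abstract}

\section{Introduction}
A burst of length $k$ is an error that changes symbols arbitrarily within $k$ consecutive positions of a string. Bursts model media defects and short periods of interference. They also include adjacent transpositions, reversals of short substrings, and every other local error that preserves the length. Throughout, redundancy is measured in bits.

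Codes for a single burst have been studied since the work of Fire~\cite{Fire}. For fixed $k$ their optimal redundancy is $\log n+\mathcal{O}(1)$; see~\cite{AMOT}, and~\cite{EY} for arrays. Codes for several bursts go back at least to Stone~\cite{Stone} in 1961; see also~\cite{BC}. Here even the leading term of the optimal redundancy has been unknown. For two bursts of fixed length, the sphere-packing bound is $2\log n-\mathcal{O}(1)$, and Varshamov's greedy choice of a parity-check matrix~\cite{V57} gives $3\log n+\mathcal{O}(1)$. We are not aware of a smaller coefficient than $3$ for general $k$, even without efficiency requirements.

Recent results on edit errors cover bursts as a special case, but do not lower this coefficient. The scheme of~\cite{NRBW} uses $8\log n+o(\log n)$ bits for two substring edits. The explicit codes of~\cite{BWHV} use $4\log n+\mathcal{O}(\log\log n)$ bits for two edits or adjacent transpositions. The existence result of En Gad~\cite{EnGad} gives $3\log n+\mathcal{O}(\log\log n)$ for two errors.

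The closest line of work concerns $k=1$, that is, double-error-correcting codes. Binary BCH codes meet the sphere-packing bound up to an additive constant. For a general fixed alphabet, the coefficient $7/3$ due to Dumer~\cite{Dumer} was recently improved to $2$ by Yekhanin~\cite{Yek}, who obtained redundancy $2\log n+\mathcal{O}(\sqrt{\log n})$ by combining moment checksums, number fields and Behrend's construction. This does not settle the problem for bursts. If we group the symbols into blocks of length $k$, then a burst can straddle two blocks, and interleaving two double-error-correcting codes doubles the redundancy to $4\log n$.

A related construction is that of Bitar, Kas Hanna, Polyanskii and Vorobyev~\cite{BKPV} for deletions localized in one window, which builds on~\cite{LP}. Its key idea is to pay separately for the location and for the content of an error. A Varshamov--Tenengolts (VT) checksum~\cite{VT} of an auxiliary integer sequence costs $\log n$ bits and only has to locate the window. The content is handled by short block hashes that are added up along the string, so their cost is of lower order. Our code has a similar division for two windows, with two checksums and one sum of block hashes. The new feature is that the block hashes also record a short color of each position, and this makes the two checksums sufficient.

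The result is an explicit systematic code correcting two bursts with redundancy $2\log n+\mathcal{O}((k\log q)^{1/3}(\log n)^{2/3})$. It is asymptotically optimal whenever $k\log q=o(\log n)$, and outside this range the redundancy $(2+o(1))\log n$ is impossible.

Two ingredients of the proof are classical: the parabola of Erd\H{o}s and Tur\'an~\cite{ET} and the spheres of Behrend~\cite{Beh}. They were combined by Ruzsa~\cite{Ruzsa}, and moment checksums were combined with Behrend's argument over the reals in~\cite{Yek}. Behrend's argument applies to a linear equation in which one coefficient differs in sign from all the others; see~\cite{Ruzsa,HS} for further constructions of solution-free sets. Our equations need not be of this kind. We therefore make their coefficients linear polynomials in a real parameter, and then move the parameter until the signs are right.

Section~\ref{sec2} fixes the notation. Section~\ref{sec3} states the main theorem, builds the code and gives two extensions. Section~\ref{sec4} describes what remains open.

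\section{Preliminaries}\label{sec2}
Logarithms are to base two, vectors are written in bold, and $[a,b]$ and $[a,b)$ denote intervals of integers. For $\x\in[0,q)^N$, the ball $B_k(\x)$ consists of all strings in $[0,q)^N$ that agree with $\x$ outside the union of two intervals of length at most $k$.

\begin{definition}
A code $\C\subseteq[0,q)^N$ \emph{corrects two bursts of length $k$} if the balls $B_k(\x)$, $\x\in\C$, are pairwise disjoint. Its redundancy is $N\log q-\log|\C|$.
\end{definition}

Once a string is cut into blocks of length $k$, a burst meets at most two consecutive blocks. This motivates the next definition.

\begin{definition}
Two sequences of the same length are \emph{close} if they agree outside the union of four sets of the form $\{i,i+1\}$.
\end{definition}

We use the following fact about digit expansions several times.

\begin{observation}\label{obs:digits}
If $\sum_{j\ge0} b_jM^j=0$ for finitely many integers $b_j$ with $|b_j|<M$, then all $b_j$ are zero.
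\end{observation}
Indeed, the first nonzero $b_j$ would have to be divisible by $M$.

For a function $w:[1,Z]\to\Z$ and a vector $\f\in\Z^Z$, we write $w(\f):=\sum_z f_zw(z)$. Fix $t:=32$. For integers $Z\ge2$ and $B\ge1$, define
$$
w_{Z,B}(z):=\sum_{j=0}^{t-1}(BZ^tz)^j,\qquad z\in[1,Z].
$$
These are positive integers with $\mathcal{O}(\log (BZ))$ bits.

\begin{lemma}\label{lem:sparse}
If $\f\in\Z^Z$ is nonzero, has at most $t$ nonzero entries and satisfies $\|\f\|_1\le B$, then $w_{Z,B}(\f)\neq0$.
\end{lemma}
\begin{proof}
We have $w_{Z,B}(\f)=\sum_{j<t}b_j(BZ^t)^j$, where $b_j:=\sum_zf_zz^j$ and $|b_j|<BZ^t$. The $b_j$ are not all zero, because a Vandermonde matrix with distinct nodes is nonsingular. Now apply Observation~\ref{obs:digits}.
\end{proof}

\begin{definition}\label{def:shape}
A \emph{shape} is a nonzero vector in $\{0,\pm1\}^Z$ with at most $t/2$ nonzero entries. A family of shapes $\e_1,\dots,\e_s$ with $2\le s\le4$ is \emph{irreducible} if its sum is zero and no nonempty proper subfamily has sum zero.
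\end{definition}

\section{Code construction}\label{sec3}
We prove the following theorem, in which the implied constants are absolute.

\begin{theorem}\label{th:main}
Let $q\ge2$, $k\ge1$ and $k\log q\le\log n$. There is an explicit systematic code that maps $q$-ary messages of length $n$ to strings of length $N$, corrects two bursts of length $k$, and has redundancy
$$
(N-n)\log q\le 2\log n+\mathcal{O}\big((k\log q)^{1/3}(\log n)^{2/3}\big).
$$
Encoding and decoding are deterministic and take time $\poly(n)$. For $k\log q=o(\log n)$ they take time $n^{1+o(1)}$.
\end{theorem}

Three comments place this result in context.
\begin{itemize}[leftmargin=*]
\item A code with at least two codewords that corrects two bursts has $N>4k$. Changing two of $\lfloor N/k\rfloor$ disjoint blocks shows that $|B_k(\x)|\ge\binom{\lfloor N/k\rfloor}{2}(q^k-1)^2$. Hence the redundancy is at least
$$
2\log (N/k)+2k\log q-5\ \ge\ 2\log n+k\log q-\mathcal{O}(1).
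$$
Together with Theorem~\ref{th:main}, this shows that the optimal redundancy is $(2+o(1))\log n$ exactly when $k\log q=o(\log n)$.
\item For fixed $q$ and $k$, the coefficient of $\log n$ drops from $3$, which comes from non-explicit arguments~\cite{V57,EnGad}, to the optimal value $2$.
\item For $k=1$ and fixed $q$, the leading term is due to Yekhanin~\cite{Yek}, whose second-order term is smaller than ours. Theorem~\ref{th:main} extends the leading term to all alphabets of size $n^{o(1)}$.
\end{itemize}

The code is built from one hash function. Let $\beta\ge1$ be an integer with $\beta\le\lceil\log n\rceil$, and put
$$
Q:=2^\beta,\qquad \Lambda:=\beta^{1/3}(\log n)^{2/3}.
$$
Note that $\beta+\log\log n=\mathcal{O}(\Lambda)$.

\begin{proposition}\label{pr:hash}
There is an explicit function $H$ on $[0,Q)^n$ with values of $2\log n+\mathcal{O}(\Lambda)$ bits such that $H(\x)\ne H(\y)$ for all distinct close $\x$ and $\y$.
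\end{proposition}

This function has three components,
$$
H(\x):=\big(\Hs(\x),\Hl(\x),\Hq(\x)\big).
$$
They are based on weights of symbols and colors of positions, which we prepare in Section~\ref{sec:weights}. The hash $\Hs$ has $\mathcal{O}(\Lambda)$ bits. It forces the bursts that separate $\x$ from $\y$ to match in one of two ways (Section~\ref{sec:shapes}). The checksums $\Hl$ and $\Hq$ have $\log n+\mathcal{O}(\Lambda)$ bits each and exclude both possibilities (Section~\ref{sec:locating}). Section~\ref{sec:correcting} derives Theorem~\ref{th:main} from Proposition~\ref{pr:hash}, and Section~\ref{sec:ext} treats arrays and localized edits.

It is convenient to index the entries of $\x\in[0,Q)^n$ by $i\in[5,n')$, where $n':=n+5$. The \emph{letter} of $\x$ at position $i$ is the pair $(i\bmod5,\,x_i)$. We identify it with an integer $z_i(\x)\in[1,Z]$, where $Z:=5Q$. Shapes are indexed by letters.

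\subsection{Weighting the letters and coloring the positions}\label{sec:weights}

\paragraph{Weights} Define two weight functions on letters and a bound on their size by
$$
u:=w_{Z,t},\qquad v:=w_{Z,\,t^2\max u},\qquad U:=t(\max u+\max v).
$$
Then $\log U=\mathcal{O}(\beta)$, and $|u(\e)|+|v(\e)|\le U$ for every shape $\e$.

\begin{lemma}\label{lem:det}
For every shape $\e$ we have $u(\e)\ne0$ and $v(\e)\ne0$. If two shapes satisfy $v(\e)u(\e')=v(\e')u(\e)$, then $\e'=\pm\e$.
\end{lemma}
\begin{proof}
The first claim follows from Lemma~\ref{lem:sparse}. For the second, let $\f:=u(\e')\e-u(\e)\e'$. This vector has at most $t$ nonzero entries, $\|\f\|_1\le t^2\max u$, and $v(\f)=0$. So $\f=\mathbf{0}$ by Lemma~\ref{lem:sparse}. Thus $\e$ and $\e'$ are proportional, and their entries lie in $\{0,\pm1\}$.
\end{proof}

With each shape $\e$ we associate the polynomial
$$
C_{\e}(T):=u(\e)+v(\e)T,
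$$
which depends linearly on $\e$. By Lemma~\ref{lem:det} it has degree one, and $C_{\e}$ and $C_{\e'}$ have the same root only if $\e'=\pm\e$.

\begin{lemma}\label{lem:sign}
For every irreducible family $\e_1,\dots,\e_s$, there is a nonempty open real interval on which no $C_{\e_j}$ vanishes and one of them has the sign opposite to that of all the others.
\end{lemma}
\begin{proof}
The polynomials $C_{\e_j}$ sum to zero, so they cannot all have the same sign. If $s\le3$, any interval containing none of their roots will do.

Let $s=4$. By irreducibility, no two of the shapes are opposite. Suppose that each shape equals one of the others. Then the family has the form $\e,\e,\e',\e'$, and its zero sum gives $\e'=-\e$, a contradiction. So some $\e_j$ differs from $\pm\e_l$ for all $l\ne j$. The root of $C_{\e_j}$ is then a simple root of the product $C_{\e_1}C_{\e_2}C_{\e_3}C_{\e_4}$. Hence the product is negative on some open interval. On that interval either exactly one or exactly three of the factors are negative.
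\end{proof}

\paragraph{Colors} Put
$$
\lambda:=\big\lceil(\log n/\beta)^{1/3}\big\rceil,\qquad R:=\big\lceil (n')^{1/\lambda^2}\big\rceil,\qquad M:=4UR.
$$
The weight used in the checksums is
$$
c(z):=u(z)+v(z)M,
$$
so that $c(\e)=C_{\e}(M)$. Since $|u(\e)|<M$ and $v(\e)\ne0$, every shape satisfies
\begin{equation}\label{eq:c}
c(\e)\ne0,\qquad \sum_z|e_z|\,c(z)\le UM.
\end{equation}

Every integer $A\in[0,n')$ has an expansion with $\lambda^2$ digits in base $M$. We arrange these digits into $\lambda$ polynomials:
$$
A=\sum_{l=0}^{\lambda-1}M^{\lambda l}a_l(M),\qquad a_l(T)=\sum_{j=0}^{\lambda-1}a_{l,j}T^j,\qquad a_{l,j}\in[0,M).
$$
Write $\va(T):=(a_0(T),\dots,a_{\lambda-1}(T))$. The \emph{color} $\chi(A)$ consists of
\begin{enumerate}
\item the rounded digits $\lfloor a_{l,j}/R\rfloor$ for all $l$ and $j$;
\item the leading digits $a_{l,\lambda-1}$ for all $l$;
\item the polynomial $\|\va(T)\|^2:=\sum_l a_l(T)^2$.
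\end{enumerate}
The first item consists of $\lambda^2$ numbers below $4U$, the second of $\lambda$ numbers below $M$, and the third of $2\lambda-1$ numbers below $\lambda^2M^2$. Since $\log M=\mathcal{O}(\beta+\lambda^{-2}\log n)$, the number of bits in a color is
$$
\mathcal{O}\big(\lambda^2\beta+\lambda^{-1}\log n\big)=\mathcal{O}(\Lambda).
$$

\begin{lemma}\label{lem:color}
Let $\e_1,\dots,\e_s$ be an irreducible family, and let $A_1,\dots,A_s\in[0,n')$ have the same color. If $\sum_jc(\e_j)A_j=0$, then $A_1=\dots=A_s$.
\end{lemma}
\begin{proof}
Write $C_j:=C_{\e_j}$, and let $\va_j(T)$ be the vector of polynomials of $A_j$. Let $J$ be the interval from Lemma~\ref{lem:sign}, and renumber so that $C_2,\dots,C_s$ have the same sign on $J$.

We first turn the equation into a polynomial identity. Define
$$
(F_0(T),\dots,F_{\lambda-1}(T)):=\sum_{j=2}^sC_j(T)\big(\va_j(T)-\va_1(T)\big).
$$
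By the first two items of the color, each entry of $\va_j-\va_1$ is zero or has degree at most $\lambda-2$, and its coefficients are smaller than $R$ in absolute value. So each $F_l$ has degree less than $\lambda$ and coefficients of absolute value at most $3UR<M$. Using $\sum_jc(\e_j)=0$, we get
$$
\sum_{l}M^{\lambda l}F_l(M)=\sum_{j}c(\e_j)(A_j-A_1)=0.
$$
By Observation~\ref{obs:digits}, every $F_l$ is the zero polynomial. As $\sum_jC_j=0$, this means that $\sum_jC_j(T)\va_j(T)=\mathbf{0}$ for all real $T$.

By the third item of the color, $\|\va_j(T)\|^2$ does not depend on $j$. Therefore, for all real $T$,
$$
\sum_{j=2}^sC_j\|\va_j-\va_1\|^2
=\sum_{j=1}^sC_j\|\va_j\|^2-2\Big\langle\va_1,\sum_{j=1}^sC_j\va_j\Big\rangle+\|\va_1\|^2\sum_{j=1}^sC_j=0.
$$
For $T\in J$, the coefficients on the left are nonzero and have the same sign. So $\va_j(T)=\va_1(T)$ for all $j$ and all $T\in J$. Polynomials that agree on an interval are equal, and substituting $T=M$ gives $A_j=A_1$.
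\end{proof}

\subsection{Matching the shapes of the bursts}\label{sec:shapes}

\emph{Encoding:} The \emph{type} of position $i$ in $\x$ is
$$
\tau_i(\x):=\big(z_i(\x),\chi(i),\chi(i-1),\dots,\chi(i-4)\big).
$$
We identify it with an integer in $[1,Z']$, where $\log Z'=\mathcal{O}(\Lambda)$. With $w':=w_{Z',t}$, define
$$
\Hs(\x):=\sum_i w'(\tau_i(\x))\ \bmod\ (t\max w').
$$
This hash has $\mathcal{O}(\Lambda)$ bits.

\emph{Correctness:} Let $\x\ne\y$ be close, and consider four pairs $\{i,i+1\}$ outside which they agree. Choose $r\in[0,5)$ such that $i+1\not\equiv r\pmod5$ for each of the four pairs. Call an interval $[A,A+5)$ with $A\equiv r\pmod 5$ a \emph{frame}. Each pair lies inside one frame. So $\x$ and $\y$ differ in $s$ frames, where $1\le s\le4$. Let $A_1,\dots,A_s\in[0,n')$ be the starting points of these frames; they are \emph{distinct}. The residue $r$ is used only in the analysis, and $H$ does not depend on it.

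A letter $z$ determines its position modulo $5$. Hence there is an offset $o(z)\in[0,5)$ such that, in the frame starting at $A$, the letter $z$ can occur only at position $A+o(z)$. Let $\e_j$ be the indicator vector of the letters of $\x$ in the $j$th frame minus that of the letters of $\y$ in the same frame. The two sequences differ in at most $8=t/4$ positions, so each $\e_j$ is a shape.

\begin{lemma}\label{lem:cases}
If $\Hs(\x)=\Hs(\y)$, then $\sum_j\e_j=\mathbf{0}$, and one of the following holds.
\begin{enumerate}[label=(\alph*)]
\item The family $\e_1,\dots,\e_s$ is irreducible, and $A_1,\dots,A_s$ have the same color.
\item We have $s=4$ and, after renumbering, $\e_2=-\e_1$ and $\e_4=-\e_3$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $f_\tau$ be the number of positions of type $\tau$ in $\x$ minus the corresponding number in $\y$. Then $\|\f\|_1\le t/2$, so $|w'(\f)|$ is smaller than the modulus of $\Hs$. Thus $w'(\f)=0$, and $\f=\mathbf{0}$ by Lemma~\ref{lem:sparse}.

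The type of position $i$ determines its letter $z$. It therefore also determines $\chi(i-o(z))$, the color of the starting point of its frame. Summing the equations $f_\tau=0$ over all types with a given letter and a given frame color, we obtain
$$
\sum_{j:\ \chi(A_j)=\kappa}\e_j=\mathbf{0}\qquad\text{for every color }\kappa.
$$
In particular, the whole family has sum zero and $s\ge2$. If the family is irreducible, only one color can occur, which is case (a). Otherwise it splits into two nonempty subfamilies with sum zero. Each has at least two members because shapes are nonzero, which gives case (b).
\end{proof}

\subsection{Locating the bursts}\label{sec:locating}

\emph{Encoding:} Let $G:=7(UM)^2n'$, and let $p$ be the least prime greater than $G(U^2+1)$. Writing $z_i=z_i(\x)$, define
\begin{align*}
\Hl(\x)&:=\sum_i i\,c(z_i)\ \bmod\ p,\\
\Hq(\x)&:=\sum_i\big(i^2c(z_i)+G\,i\,v(z_i)\big)\ \bmod\ p.
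\end{align*}
The first of these is the VT checksum of the sequence of weights. In the second, the large linear term serves to separate bursts of different shapes.

\emph{Redundancy:} By Bertrand's postulate, $\log p=\log n+\mathcal{O}(\log(UM))=\log n+\mathcal{O}(\Lambda)$. So $H$ has $2\log n+\mathcal{O}(\Lambda)$ bits in total.

\begin{proof}[Proof of Proposition~\ref{pr:hash}]
Suppose that $\x\neq\y$ are close and $H(\x)=H(\y)$. We keep the notation of Section~\ref{sec:shapes} and put $d(z):=c(z)o(z)$. In the $j$th frame, substitute $i=A_j+o(z)$ into the two checksums. The terms that do not involve $A_j$ are a fixed linear function of $\e_j$, so they cancel because $\sum_j\e_j=\mathbf{0}$. What remains is
\begin{align}
\sum_jc(\e_j)A_j&=0,\label{eq:lin}\\
\sum_j\Big(c(\e_j)A_j^2+\big(Gv(\e_j)+2d(\e_j)\big)A_j\Big)&\equiv0\pmod p.\label{eq:quad}
\end{align}
Equation~\eqref{eq:lin} holds over the integers, since its left side is divisible by $p$ and has absolute value at most $4UMn'<p$.

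In case (a) of Lemma~\ref{lem:cases}, equation~\eqref{eq:lin} and Lemma~\ref{lem:color} give $A_1=A_2$. This contradicts the distinctness of the $A_j$.

In case (b), write $\e:=\e_1$ and $\e':=\e_3$, and put
\begin{align*}
\gamma&:=c(\e),& g&:=Gv(\e)+2d(\e),&\delta&:=A_1-A_2,\\
\gamma'&:=c(\e'),& g'&:=Gv(\e')+2d(\e'),&\delta'&:=A_3-A_4.
\end{align*}
Equations~\eqref{eq:lin} and~\eqref{eq:quad} become $\gamma'\delta'=-\gamma\delta$ and
$$
\gamma\delta(A_1+A_2)+g\delta+\gamma'\delta'(A_3+A_4)+g'\delta'\equiv0\pmod p.
$$
Multiplying the congruence by $\gamma'$ and eliminating $\gamma'\delta'$ yields $\delta X\equiv0\pmod p$, where
$$
X:=\gamma\gamma'(A_1+A_2-A_3-A_4)+g\gamma'-g'\gamma.
$$
Since $0<|\delta|<p$ and $p$ is prime, $p$ divides $X$. We split $X=GD+E$, where
\begin{align*}
D&:=v(\e)\gamma'-v(\e')\gamma=v(\e)u(\e')-v(\e')u(\e),\\
E&:=\gamma\gamma'(A_1+A_2-A_3-A_4)+2d(\e)\gamma'-2d(\e')\gamma.
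\end{align*}
We have $|D|\le U^2$. From~\eqref{eq:c} and $0\le o(z)<n'$, we get $|E|\le6(UM)^2n'<G$. Hence $|X|<p$, so $X=0$. As $|E|<G$, this forces $D=0$.

Lemma~\ref{lem:det} now gives $\e'=\pm\e$. We may assume that the third and fourth frames were numbered so that $\e'=\e$. Then $\gamma'=\gamma\ne0$ and $g'=g$. The equations $X=0$ and $\gamma'\delta'=-\gamma\delta$ read
$$
A_1+A_2=A_3+A_4,\qquad A_1-A_2=A_4-A_3.
$$
Adding them gives $A_1=A_4$, again a contradiction.
\end{proof}

\begin{remark}
If $\x$ and $\y$ agree outside three pairs of consecutive positions, then case (b) cannot occur and $\Hq$ is not needed. So, for $k\log q=o(\log n)$, redundancy $(1+o(1))\log n$ suffices to correct one burst and simultaneously detect two.
\end{remark}

\subsection{Protecting the hash and correcting the bursts}\label{sec:correcting}
We now prove Theorem~\ref{th:main}. Set $\beta:=\lceil k\log q\rceil$.

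\emph{Encoding:} Cut the message $\m\in[0,q)^n$ into blocks of length $k$, padding the last block with zeros. Read each block as an element of $[0,Q)$, and append zeros to obtain $\x\in[0,Q)^n$. The padding is not transmitted.

Write $H(\x)$ as a $q$-ary string $\h$ consisting of $\ell=\mathcal{O}(\log n)$ blocks $\h_1,\dots,\h_\ell$ of length $k$, with $\ell$ as small as possible. Identify each pair $(j,\h_j)$ with an integer in $[1,\ell Q]$, put $w'':=w_{\ell Q,t}$, and compute
$$
H_{\text{prot}}(\h):=\sum_jw''(j,\h_j)\ \bmod\ (t\max w'').
$$
By Lemma~\ref{lem:sparse}, distinct strings that differ in at most eight blocks have different values of $H_{\text{prot}}$. Write this value as a $q$-ary string $\p$ of length at least $k$. The codeword is
$$
(\m,\h,\underbrace{\p,\dots,\p}_{9\text{ copies}}).
$$

\emph{Redundancy:} The string $\h$ costs $2\log n+\mathcal{O}(\Lambda)$ bits. Each copy of $\p$ costs $\mathcal{O}(\beta+\log\log n)=\mathcal{O}(\Lambda)$ bits. This gives the stated bound.

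\emph{Decoding strategy:} Two bursts meet at most four copies of $\p$, so a majority vote recovers $\p$. They also meet at most four blocks of $\h$. Thus $\h$ is the only string that differs from its received version in at most four blocks and has the right value of $H_{\text{prot}}$. The decoder finds it by exhaustive search and learns $H(\x)$.

Let $\y\in[0,Q)^n$ be the block sequence of the received message part. A \emph{repair} is a possibly empty set of changes to $\y$ within two consecutive positions. There are $\mathcal{O}(nQ^2)$ repairs, and $\x$ is obtained from $\y$ by two repairs that change disjoint sets of positions. The hash $H$ takes values in a product of three cyclic groups and is a sum of one term per position. So each repair adds an increment to $H(\y)$, and the increments of disjoint repairs add up. Different repairs have different increments by Proposition~\ref{pr:hash}.

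The decoder sorts the repairs by their increments. For each repair, it looks up the at most one repair that completes the increment to $H(\x)-H(\y)$, and it accepts the pair if the two repairs are disjoint. Some pair is accepted. Any accepted pair produces a sequence that is close to $\x$ and has the same hash, so this sequence is $\x$.

\emph{Complexity:} The prime $p$ can be found by a sieve in time $n2^{\mathcal{O}(\Lambda)}$. Each weight, color and increment is computed in time $\poly(\log n)$. The search for $\h$ takes time $2^{\mathcal{O}(\beta)}\poly(\log n)$, and processing the repairs takes time $n2^{\mathcal{O}(\beta)}\poly(\log n)$. The total is $n2^{\mathcal{O}(\Lambda)}$. This is polynomial in $n$, and it is $n^{1+o(1)}$ when $\beta=o(\log n)$. The proof of Theorem~\ref{th:main} is complete.

\subsection{Arrays and localized edits}\label{sec:ext}
The same hash gives the optimal leading term in two further models. Both include two single substitutions, so both require $2\log n-\mathcal{O}(1)$ redundant bits.

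\begin{theorem}\label{th:arrays}
Fix a dimension $\nu$, and consider $q$-ary $\nu$-dimensional arrays with $n$ cells. If $k^\nu\log q=o(\log n)$, then there is a code of redundancy $(2+o(1))\log n$ that corrects all errors confined to two cubes of side $k$.
\end{theorem}
\begin{proof}
Tile the array by cubes of side $k$ and read each tile as one symbol, with $\beta:=\lceil k^\nu\log q\rceil$. We obtain an $n_1\times\dots\times n_\nu$ array with at most $n$ cells. Two confusable arrays now agree outside four cubes of side $2$. Set $t:=2^{\nu+4}$, so that they differ in at most $t/4$ cells.

Index the cells by $\boldsymbol{i}\in\prod_j[5,n_j+5)$. Put $n':=\prod_j(n_j+5)\le6^\nu n$ and
$$
\iota(\boldsymbol{i}):=\sum_ji_j\prod_{l<j}(n_l+5).
$$
The map $\iota$ is linear, and it sends $\prod_j[0,n_j+5)$ injectively into $[0,n')$. The letter of a cell is $(\boldsymbol{i}\bmod5,\,x_{\boldsymbol{i}})$, so $Z=5^\nu Q$. Its type consists of its letter and the colors $\chi(\iota(\boldsymbol{i}-\boldsymbol{o}))$ for $\boldsymbol{o}\in[0,5)^\nu$. In the two checksums, replace $i$ by $\iota(\boldsymbol{i})$.

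Given two confusable arrays, choose the residue $r$ separately in each coordinate. The frames become cubes of side $5$, and each of the four cubes of side $2$ lies in one frame. Let $A_j$ be the value of $\iota$ at the lowest corner of the $j$th frame in which the arrays differ. The $A_j$ are distinct. A letter $z$ can occur in that frame only at the cell numbered $A_j+o(z)$, where $o(z)\in[0,n')$ does not depend on $j$. The type of a cell determines its letter and the color of the corner of its frame. Apart from the bounds of four frames and $t/4$ cells, these are the only properties of positions used in Sections~\ref{sec:shapes} and~\ref{sec:locating}. So $H$ separates confusable arrays, and its largest fiber is the required code.
\end{proof}

Finally, the windows may be much longer if they contain few edits. A \emph{balanced $(k,s)$-edit} replaces a substring of length at most $k$ by a string of the same length at edit distance at most $s$ from it. Moving a symbol by fewer than $k$ places is an example with $s=2$. As in~\cite{BKPV}, we replace each block by a short hash that corrects edits within the block.

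\begin{theorem}\label{th:edits}
Fix $q$, and let $k\ge2$ and $1\le s\le k$ satisfy $s\log k=o(\log n)$. There is a $q$-ary code of length $n$ and redundancy $(2+o(1))\log n$ that corrects any two balanced $(k,s)$-edits.
\end{theorem}
\begin{proof}
Cut the string into blocks of length $k$, the last one possibly shorter. A block has $2^{\mathcal{O}(s\log k)}$ strings within edit distance $12s$. So greedy coloring gives a block hash of $\beta=\mathcal{O}(s\log k)$ bits that separates distinct blocks of equal length within this distance. Apply $H$ to the sequence of block hashes, padded with zeros to length $n$, and take the largest fiber as the code.

Suppose that two codewords have a common channel output. They agree outside four windows of length at most $k$, so their sequences of block hashes are close. By Proposition~\ref{pr:hash}, these sequences are equal. The codewords are also within edit distance $4s$. An optimal alignment moves each end of a block by at most $4s$ places, so corresponding blocks are within edit distance $12s$. They have equal hashes and are therefore equal.
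\end{proof}

\section{Conclusion}\label{sec4}
We have shown that two bursts of length $k$ over a $q$-ary alphabet can be corrected with $(2+o(1))\log n$ redundant bits precisely when $k\log q=o(\log n)$, using explicit systematic codes with running time $n^{1+o(1)}$. The argument does not cover three or more bursts. It also does not cover windows whose length changes, since these shift the positions of all later symbols. The order of the second term of the optimal redundancy remains open as well.

\end{document}
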